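\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bpi}{\bar\pi}
\newcommand{\bi}{\bar\iota}
\newcommand{\bh}{\bar h}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the decomposition and minimal model theorems
for open-closed homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that an open-closed homotopy algebra (OCHA) in the sense of Kajiura and Stasheff splits into a minimal part and a linear contractible part. The minimal model is obtained as the quotient of the defining coalgebra by the images of two coderivations, so that none of its higher relations has to be checked. One further formula gives the splitting. The minimal model theorem, the contraction of coalgebras and the homotopy invariance of moduli spaces follow.
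\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the homotopy invariance of open-closed homotopy algebras. Kajiura and Stasheff \cite{KS1} extracted these algebras from the tree level of Zwiebach's open-closed string field theory \cite{Z}. An OCHA lives on a graded vector space $\cH=\cH_c\oplus\cH_o$. The closed strings $\cH_c$ form an $L_\infty$-algebra, the open strings $\cH_o$ form an $A_\infty$-algebra, and further operations turn several strings of both kinds into one open string. All the operations together make up a codifferential $Q$ on a coalgebra $B$.

The main result of \cite{KS1} is the minimal model theorem, together with its two strong forms, the decomposition theorem and the existence of a contraction of coalgebras. These are Theorems 4, 3 and 5 in the arXiv version. The proofs are outlined there: one treats the $L_\infty$-algebra first, and then adapts the arguments for $A_\infty$-algebras to the remaining operations.

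We prove all three statements, treating both kinds of strings at once. Let $M\subset\cH$ represent the cohomology, let $B(M)\subset B$ be the corresponding subcoalgebra, and let $K$ be the coderivation of $B$ which extends a contracting homotopy. Put
\[
 I=KB+QKB=\operatorname{im}K+\operatorname{im}[Q,K].
\]
The first expression shows that $I$ is a subcomplex. The second shows that it is a coideal. By inverting one triangular linear map we find that $B=B(M)\oplus I$. Hence $B(M)\cong B/I$ is a differential graded coalgebra, and this is the minimal model. The map to the contractible summand is a null-homotopic chain map with two terms. The proof uses no obstruction cocycles, no sequence of coordinate changes, no trees and no transfer theorem. Setting $\cH_o=0$ or $\cH_c=0$ gives proofs for $L_\infty$- and $A_\infty$-algebras.

The definitions are recalled in section \ref{sec:oc}. In section \ref{sec:MM} we discuss the known methods and state the theorems, which are proved in section \ref{sec:quot}. The proof of the decomposition theorem is complete at the end of subsection \ref{ssec:dec}. In section \ref{sec:moduli} we deduce the invariance of the moduli space of Maurer-Cartan elements.

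As in \cite{KS1}, the ground field is $\C$, vector spaces are $\mathbb Z$-graded, and all operations have degree one. No finiteness or boundedness is assumed. Signs follow the Koszul rule. Sections \ref{sec:oc}--\ref{sec:quot} are valid over any field of characteristic zero. We do not treat cyclic structures.

\section{Open-closed homotopy algebra}
\label{sec:oc}

\subsection{The coalgebra description}

We take the coalgebra description of \cite[\S 2.8]{KS1} as the definition; see also \cite{Ho}. For $\cH=\cH_c\oplus\cH_o$ put
\[
 B(\cH)=C(\cH_c)\otimes T^c(\cH_o),
\]
the tensor product of the graded symmetric coalgebra, with the unshuffle coproduct, and the tensor coalgebra. It is spanned by \emph{words} $c_1\cdots c_p\otimes o_1\otimes\cdots\otimes o_q$ in \emph{closed letters} $c_i\in\cH_c$ and \emph{open letters} $o_j\in\cH_o$. Let $\pr:B(\cH)\to\cH$ be the projection onto the words of length one, and let $J(\cH)$ be the span of the words containing an open letter.

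Call a linear map $\varphi:B(\cH)\to\tH$ \emph{admissible} if $\varphi(1)=0$ and $\varphi(J(\cH))\subset\tH_o$. Such a map is the same as a family
\[
 \varphi_k:\cH_c^{\otimes k}\to\tH_c\quad(k\ge1),\qquad
 \varphi_{p,q}:\cH_c^{\otimes p}\otimes\cH_o^{\otimes q}\to\tH_o\quad(p+q\ge1),
\]
graded symmetric in the closed variables. Its \emph{linear part} is $\varphi_1+\varphi_{0,1}$; this does not include $\varphi_{1,0}$.

An admissible map of degree zero \emph{lifts} to a coalgebra map $F:B(\cH)\to B(\tH)$ with $\pr F=\varphi$. The lift cuts a word into blocks in all the ways given by the coproduct and replaces every block by its value under $\varphi$. Likewise, a homogeneous admissible map $B(\cH)\to\cH$ lifts to a coderivation, which replaces a single block. Both kinds of lift send $J$ into $J$. If $f:\cH\to\tH$ is a linear map of degree zero preserving the closed and open parts, $B(f)$ denotes the coalgebra map applying $f$ to every letter.

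Lifts are unique. Indeed, if $\Delta^{(n)}$ is the coproduct with $n$ outputs, then
\begin{equation}
 \sum_{n\ge0}\pr^{\otimes n}\Delta^{(n)}:B(\cH)\longrightarrow T^c(\cH)
 \label{xi}
\end{equation}
symmetrizes the closed letters and shuffles them among the open ones, and so is injective. Therefore a coalgebra map $F$ is determined by $\pr F$. Similarly a map $X$ with $\Delta X=(X\otimes F+F\otimes X)\Delta$, for instance a coderivation, is determined by $\pr X$.

\begin{defn}[OCHA]
An \emph{OCHA} $(\cH,Q)$ consists of $\cH=\cH_c\oplus\cH_o$ and a degree one coderivation $Q$ of $B(\cH)$ such that $\pr Q$ is admissible and $Q^2=0$. The components of $\pr Q$ are written $l_k$ and $n_{p,q}$, and its linear part is the differential $d=l_1+n_{0,1}$.
\end{defn}

In \cite{KS1} the codifferential $Q$ is written $\mathfrak l+\mathfrak n$.

\begin{defn}[OCHA-morphism]
An \emph{OCHA-morphism} $F:(\cH,Q)\to(\tH,\widetilde Q)$ is a coalgebra map $B(\cH)\to B(\tH)$ such that $\pr F$ is admissible and $FQ=\widetilde QF$. It is a \emph{quasi-isomorphism}, respectively an \emph{isomorphism}, if the linear part of $\pr F$ is one.
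\end{defn}

By uniqueness, applied to $X=FQ-\widetilde QF$, it is enough to check the equation $FQ=\widetilde QF$ after composing with $\pr$.

\subsection{Weights}

Give a word with $p$ closed and $q$ open letters the \emph{weight} $2p+q$, the count that appears in the dimension formula of \cite[\S 2.9]{KS1}. Let $T$ be a linear map between spaces graded by non-negative weights, and suppose that $T=T_0+T_-$, where $T_0$ preserves the weight and $T_-$ lowers it. We call $T_0$ the \emph{leading part} of $T$. Leading parts are compatible with composition, and we have the following elementary fact.

\begin{itemize}
\item[(W)] If $T_0$ is bijective, then so is $T$, and $T^{-1}$ has leading part $T_0^{-1}$.
\end{itemize}

Indeed, $T^{-1}=\sum_{n\ge0}(-T_0^{-1}T_-)^nT_0^{-1}$, and this sum is finite on each element.

Every component of an admissible map other than $\varphi_1$ and $\varphi_{0,1}$ lowers the weight. In particular this holds for $n_{1,0}$, which therefore needs no separate treatment. Thus the leading part of a lift is the lift of the linear part. The leading part of $Q$ is the coderivation $D$ lifting $d$. By (W), an OCHA-isomorphism is bijective both on $B$ and on $J$, so its inverse is again an OCHA-isomorphism.

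\section{Minimal model theorem and decomposition theorem}
\label{sec:MM}

Minimal models go back to Sullivan \cite{Su} for commutative algebras and to Kadeishvili \cite{Kad} for $A_\infty$-algebras. We know of three kinds of proof of the decomposition theorem for $A_\infty$- or $L_\infty$-algebras.

The first changes coordinates one arity at a time \cite{Ko,AMM,Kaj}. At each step one shows that the unwanted terms form a cocycle in an acyclic complex of multilinear maps, and at the end one composes infinitely many automorphisms. A related obstruction theory is used in \cite{Le}.

The second deduces the decomposition from a homotopy transfer theorem \cite[\S 10.4]{LV}, and the work then lies in the transfer. This can be done by Kadeishvili's induction, given a short general form by Petersen \cite{Pe}, in which two obstructions are removed in each arity. It can be done by tree formulas or a fixed point equation \cite{Me,KoS,Ge}, after which the higher relations must be verified; an explicit minimal model for OCHAs is in \cite[\S 5]{KS2}. Finally, it can be done by homological perturbation theory (HPT). For symmetric coalgebras one then needs a separate proof that the perturbed maps respect the coproduct \cite{HS,Be,Ba,KrS}.

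The third kind writes down gauge transformations and checks their effect by calculation, using pre-Lie exponentials \cite{DSV} or, for $A_\infty$-algebras, the perturbation algebra \cite{CL}.

Our proof is closest to the HPT arguments, especially Bandiera's \cite{Ba}. That argument shows that the symmetrized contraction satisfies Real's list of ``semifull'' identities \cite{Re}, that the list survives perturbation, and that the perturbed maps therefore respect the coproduct. (Bandiera also mentions a similar but simpler argument for $L_\infty$-algebras alone, which we have not seen.) Here those steps and the perturbation lemma are replaced by a direct sum decomposition, Lemma \ref{lem:sum}, and the observation that a certain subspace is a coideal, Lemma \ref{lem:coideal}. We know of no earlier use of that observation for this purpose. The ingredients we borrow are listed in Remark \ref{rem:credit}.

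\begin{defn}[Minimal and linear contractible OCHAs; direct sum]
An OCHA is \emph{minimal} if $d=0$. It is \emph{linear contractible} if $d$ is its only operation and the cohomology of $d$ vanishes. The \emph{direct sum} of two OCHAs has the given operations on each summand, and its operations vanish on words containing letters from both.
\end{defn}

Given an OCHA $(\cH,Q)$, choose any \emph{Hodge decomposition}
\[
 \cH=M\oplus\cC,\qquad \cC=Y\oplus dY,\qquad \ker d=M\oplus dY,
\]
by taking graded complements in $\cH_c$ and in $\cH_o$. We identify $M$ with the cohomology $H(\cH)$. Let $\iota:M\to\cH$ be the inclusion and $\pi:\cH\to M$ the projection. Let $h$ be the inverse of $d:Y\to dY$ on $dY$, and zero on $M\oplus Y$. Then
\begin{equation}
 h^2=0,\qquad dh+hd=1-\iota\pi. \label{hodge}
\end{equation}
We omit $\iota$ when no confusion can result.

\begin{thm}[Decomposition theorem]
\label{thm:dec}
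For every OCHA $(\cH,Q)$ and every Hodge decomposition there are a minimal OCHA structure $Q_M$ on $M$ and an OCHA-isomorphism
\[
 \Phi:(\cH,Q)\longrightarrow(M,Q_M)\oplus(\cC,d)
\]
whose linear part is the identity. Here $(\cC,d)$ is linear contractible.
\end{thm}

\begin{thm}[Minimal model theorem]
\label{thm:min}
The inclusion $\iota$ is the linear part of an OCHA-quasi-isomorphism $\bi:(M,Q_M)\to(\cH,Q)$. The operations $l'_2$, $n'_{0,2}$, $n'_{1,0}$ of $Q_M$ are those induced on cohomology by $l_2$, $n_{0,2}$, $n_{1,0}$.
\end{thm}

\begin{thm}[Contraction of coalgebras]
\label{thm:hpt}
The projection $\pi$ is the linear part of an OCHA-quasi-isomorphism $\bpi:(\cH,Q)\to(M,Q_M)$, and there is a linear map $\bh$ of degree $-1$ on $B(\cH)$, whose leading part extends $h$, such that
\[
 \bpi\bi=1,\qquad Q\bh+\bh Q=1-\bi\bpi,\qquad
 \bh\bi=0,\qquad\bpi\bh=0,\qquad\bh^2=0.
\]
\end{thm}

\begin{cor}[Uniqueness of the minimal model]
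\label{cor:unique}
A minimal OCHA which admits a quasi-isomorphism to or from $(\cH,Q)$ is isomorphic to $(M,Q_M)$.
\end{cor}

\begin{cor}[Inverse quasi-isomorphisms]
\label{cor:inverse}
For every OCHA-quasi-isomorphism $F:\cH\to\tH$ there is an OCHA-quasi-isomorphism $\tH\to\cH$ inducing the inverse map on cohomology.
\end{cor}

\section{The quotient description}
\label{sec:quot}

\subsection{An acyclic coideal}

Write $B=B(\cH)$ and $J=J(\cH)$, and regard $B(M)$ as a subcoalgebra of $B$. Let $K$ be the coderivation of $B$ lifting $h$, and put
\[
 I=KB+QKB.
\]

\begin{lem}
\label{lem:sum}
The map
\[
 T:B(M)\oplus KB\oplus KB\longrightarrow B,\qquad T(m,a,b)=m+a+Qb,
\]
is bijective. It restricts to a bijection $J(M)\oplus KJ\oplus KJ\to J$. In particular $B=B(M)\oplus I$.
\end{lem}

\begin{proof}
Since $K$ preserves the weight, $KB$ is graded by weight. By (W) it suffices to treat the leading part $T_0(m,a,b)=m+a+Db$.

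Write words using letters from $M$ and from $\cC$. Then $B=B(M)\oplus B_+$, where $B_+$ is spanned by the words with a letter from $\cC$, and both $K$ and $D$ take values in $B_+$. By \eqref{hodge}, the coderivation $K^2=\frac12[K,K]$ is zero, and the coderivation $N=KD+DK$ multiplies a word by the number of its letters from $\cC$. So $N$ is invertible on $B_+$, which gives $B_+=KB+DKB$. If $a+Db=0$ with $a,b\in KB$, then $Nb=K(a+Db)=0$, whence $b=0$ and $a=0$. Thus $T_0$ is bijective.

The subspace $J$ is spanned by such words and is stable under $K$, $D$ and $Q$, so the same argument applies to it.
\end{proof}

\begin{lem}
\label{lem:coideal}
The subspace $I$ is a coideal, and $QI\subset I$.
\end{lem}

\begin{proof}
The image of a coderivation $X$ is a coideal, because $\Delta X=(X\otimes1+1\otimes X)\Delta$ and the counit vanishes on $XB$. Since $KQB\subset KB$, the space $I$ is the sum of the images of the coderivations $K$ and $[Q,K]=QK+KQ$. It is stable under $Q$ because $Q^2=0$.
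\end{proof}

Hence $B/I$ is a differential graded coalgebra, and the composite $B(M)\subset B\to B/I$ is an isomorphism of coalgebras. Use it to identify the two. We obtain a codifferential $Q_M$ on $B(M)$ and a map of differential graded coalgebras
\begin{equation}
 \bpi:(B,Q)\to(B(M),Q_M),\qquad \bpi(m+a+Qb)=m,\qquad Q_M=\bpi Q|_{B(M)}.
 \label{pibar}
\end{equation}

We have $\bpi(1)=1$, and $\bpi(J)\subset J(M)$ by Lemma \ref{lem:sum}. Therefore $\pr\bpi$ and $\pr Q_M$ are admissible. Since $\bpi$ is the first component of $T^{-1}$, its leading part is the first component of $T_0^{-1}$, namely $B(\pi)$. The leading part of $Q_M$ is then $B(\pi)D|_{B(M)}=0$. So $(M,Q_M)$ is a minimal OCHA, and $\bpi$ is an OCHA-quasi-isomorphism with linear part $\pi$.

\subsection{The decomposition}
\label{ssec:dec}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Put
\[
 g=h\pr Q+dh\pr\ :\ B\longrightarrow\cC.
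\]
This map has degree zero and is admissible, since $Q(1)=0$ and $QJ\subset J$. From $Q^2=0$ and $d^2=0$ we get $gQ=dh\pr Q=dg$.

Let $\Phi:B\to B$ be the coalgebra map with
\[
 \pr\Phi=\pr\bpi+g.
\]
Its linear part is $\pi+hd+dh=1$. Also $B(\pi)\Phi=\bpi$, because both sides are coalgebra maps with the same composite with $\pr$.

By definition, the codifferential $Q_\oplus$ of the direct sum $(M,Q_M)\oplus(\cC,d)$ is given by $\pr Q_\oplus=\pr Q_MB(\pi)+d\pr$. As $d$ vanishes on $M$,
\[
 \pr Q_\oplus\Phi=\pr Q_M\bpi+dg=\pr\bpi Q+gQ=\pr\Phi Q.
\]
Thus $Q_\oplus\Phi=\Phi Q$.
\end{proof}

\subsection{The minimal model and the contraction}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The inclusion $B(\iota)$ of a direct summand is an OCHA-morphism. Hence so is $\bi=\Phi^{-1}B(\iota)$, and its linear part is $\iota$.

For $c,c'\in M_c$ and $o,o'\in M_o$ we have
\[
 Qc=n_{1,0}(c),\qquad Q(o\otimes o')=n_{0,2}(o,o'),\qquad
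 Q(cc')\equiv l_2(c,c')\pmod J.
\]
Apply $\pr\bpi$, and take the open component in the first two cases and the closed component in the third. Since $\pr\bpi$ is admissible with linear part $\pi$, we obtain from \eqref{pibar} that, on $M$,
\[
 n'_{1,0}=\pi n_{1,0},\qquad n'_{0,2}=\pi n_{0,2},\qquad l'_2=\pi l_2.
\]
These are the induced operations, as $\pi$ sends a cocycle to its class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hpt}]
We have $\bpi\bi=B(\pi)\Phi\Phi^{-1}B(\iota)=1$, so $B=\bi B(M)\oplus I$. By Lemma \ref{lem:sum}, each $w\in B$ is uniquely of the form
\[
 w=\bi m+a+Qb,\qquad m\in B(M),\quad a,b\in KB.
\]
Define $\bh w=b$. Since $Qw=\bi Q_Mm+Qa$, we have $\bh Qw=a$, and so
\[
 (Q\bh+\bh Q)w=Qb+a=w-\bi\bpi w.
\]
The last three identities of the theorem hold because $\bh$ vanishes on $\bi B(M)\oplus KB$ and takes values in $KB\subset\ker\bpi$.

The map $(m,a,b)\mapsto\bi m+a+Qb$ again has leading part $T_0$. By (W), the leading part of $\bh$ is therefore $h_0:m+a+Db\mapsto b$. On a single letter $v=\pi v+hdv+dhv$ this gives $h_0v=hv$.
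\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:unique} and \ref{cor:inverse}]
A quasi-isomorphism between minimal OCHAs has a bijective linear part, so it is an isomorphism. Composing the given quasi-isomorphism with $\bpi$ or $\bi$ proves Corollary \ref{cor:unique}.

For Corollary \ref{cor:inverse}, let $\widetilde\pi$ be the morphism \eqref{pibar} for $\tH$. Then $\widetilde\pi F\bi$ is an isomorphism for the same reason, and $\bi\,(\widetilde\pi F\bi)^{-1}\widetilde\pi$ is the required quasi-isomorphism.
\end{proof}

\begin{rem}[Explicit formulas]
No choice is made beyond the Hodge decomposition. The map $h_0$ is zero on $B(M)$ and equals $N^{-1}K$ on $B_+$. With $\delta=Q-D$ we have $T=(1+\delta h_0)T_0$, and therefore
\[
 \bpi=B(\pi)\sum_{n\ge0}(-\delta h_0)^n,\qquad
 Q_M=B(\pi)\sum_{n\ge0}(-\delta h_0)^n\,\delta\,B(\iota).
\]
These are the usual formulas of HPT for the homotopy $h_0$. Lemma \ref{lem:coideal} explains why they respect the coproduct.
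\end{rem}

\begin{rem}[Sources of the ingredients]
\label{rem:credit}
The homotopy $N^{-1}K$ is that of the polynomial Poincar\'e lemma. The coderivation $K$ is used for homotopy transfer in, for instance, \cite[\S 4.1]{KrS} and \cite[Appendix B]{Ji}. Lemma \ref{lem:sum} is the linear algebra underlying the perturbation lemma; compare \cite{BL,CL}. The map $g$ is the coalgebra form of Sullivan's device of taking the differentials of some generators as new generators \cite{Su}. Completing the projection onto the minimal model by a map to the acyclic part is also the method of \cite[\S 10.4]{LV}.

Lemma \ref{lem:coideal} has a classical model as well. On the algebra dual to $B$, the operators $K$ and $[Q,K]$ behave like an interior product and a Lie derivative. The annihilator of $I$ is their common kernel, that is, the subalgebra of basic elements in the sense of H.~Cartan \cite{Ca}.
\end{rem}

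\section{Maurer-Cartan equations and moduli spaces}
\label{sec:moduli}

We finish with the application to deformation theory, \cite[Theorem 9]{KS1}. Fix a local Artin $\C$-algebra $A$ with maximal ideal $m_A$, and extend all maps $A$-linearly. For $x=(c,o)\in\cH^0\otimes m_A$ and a homogeneous $u=(\alpha,\beta)\in\cH\otimes m_A$, consider the finite sums
\begin{align*}
 e(x)&=\sum_{p,q\ge0}\frac1{p!}\,c^p\otimes o^{\otimes q},\\
 e(x;u)&=\sum_{p,q\ge0}\frac1{p!}\,\alpha c^p\otimes o^{\otimes q}
 +\sum_{p,q,r\ge0}\frac1{p!}\,c^p\otimes o^{\otimes q}\otimes\beta\otimes o^{\otimes r}.
\end{align*}
In this notation the definitions of \cite[\S 5]{KS1} read as follows. Paths are understood to lie in finite-dimensional subspaces.

\begin{defn}[Moduli space]
The element $x$ is \emph{Maurer-Cartan} if $\pr Qe(x)=0$. Two such elements are \emph{gauge equivalent} if they are joined by a piecewise smooth path $x_t$ of Maurer-Cartan elements with $\dot x_t=\pr Qe(x_t;u_t)$ for some $u_t\in\cH^{-1}\otimes m_A$. The set of equivalence classes is the \emph{moduli space} $\cM(\cH,Q)$.
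\end{defn}

\begin{thm}[Invariance of the moduli space]
An OCHA-morphism $F$ induces a map of moduli spaces by $x\mapsto F_*x=\pr Fe(x)$. This map is bijective if $F$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Since \eqref{xi} is injective, $e(x)$ is the only group-like element with projection $x$, and $e(x;u)$ is the only element $w$ with $\pr w=u$ and $\Delta w=w\otimes e(x)+e(x)\otimes w$. The element $Qe(x)$ has a coproduct of this form, and so does $Qe(x;u)$ when $Qe(x)=0$. The two equations in the definition are therefore equivalent to
\[
 Qe(x)=0,\qquad \frac{d}{dt}e(x_t)=Qe(x_t;u_t).
\]
By the same uniqueness, $Fe(x)=e(F_*x)$ and $Fe(x;u)=e(F_*x;\pr Fe(x;u))$. So $F$ preserves both equations, and $\cM$ is a functor.

A Maurer-Cartan element of $(M,Q_M)\oplus(\cC,d)$ is a pair $(y,z)$ with $y$ Maurer-Cartan and $dz=0$. The path $(y,tz)$, with $u_t=(0,hz)$, joins it to $(y,0)$. Hence $B(\iota)$ and $B(\pi)$ induce mutually inverse bijections of moduli spaces. By Theorem \ref{thm:dec}, so do $\bi$ and $\bpi$. If $F$ is a quasi-isomorphism, then $\widetilde\pi F\bi$ is an isomorphism, as in the proof of Corollary \ref{cor:inverse}. It follows that $F$ induces a bijection.
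\end{proof}

\end{document}
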